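\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp entropy asymptotics for attractors of reaction-diffusion
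equations in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the global attractor of a reaction-diffusion equation with nonlinear
diffusion on $\RR^d$, in the uniformly local $L^2$ setting. In every dimension,
its Kolmogorov $\eps$-entropy on a ball of radius $R\ge1$ is at most a constant
times $L^{d+1}/\ln^d(1+L/R)$, where $L=\ln(1/\eps)$. If there is an unstable
constant equilibrium, this order is exact for all $R\ge1$ and all small $\eps$.
If, in addition, the diffusion is linear, the ratio of the entropy to this
quantity tends to $1/(d+1)!$ as $L/R\to\infty$. For nonlinear diffusion and
$d\ge2$ the ratio can be arbitrarily large.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B41, 35K57, 37L30, 41A46.

\section{Introduction}

A dissipative parabolic equation on the whole space usually has an attractor of
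infinite dimension, which is compact only in a local topology \cite{BV}. Its
size is measured by restricting its elements to a ball of radius $R$ and
computing the Kolmogorov entropy $H(R,\eps)$ of the resulting set. Throughout the
paper we write $L=\ln(1/\eps)$.

Collet and Eckmann \cite{CE} showed that the entropy per unit volume is $O(L)$
for the complex Ginzburg--Landau equation. Zelik \cite{Ze01,Ze03} and Efendiev
and Zelik \cite{EZ02} proved
\begin{equation}\label{old}
 H(R,\eps)\le C(R+L)^dL
\end{equation}
for large classes of semilinear systems. Grasselli, Pra\v z\'ak and Schimperna
\cite[Thm.~5.1]{GPS} obtained \eqref{old} for $d\le3$, under very weak
regularity assumptions, for the equation
\begin{equation}\label{eq}
 \partial_tu-\dive a(\nabla u)+f(u)+h(x,\nabla u)=g,\qquad x\in\RR^d .
\end{equation}
Lower bounds come from embedding band-limited functions into an unstable
manifold \cite{CE,EZ02,Ze01,Ze03}. For semilinear equations this gives $cR^dL$
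and, on a fixed ball, $c_\delta L^{d+1-\delta}$ for every $\delta>0$. Thus
\eqref{old} is optimal for $R\ge L$, and a gap remains when $R$ is much smaller
than $L$.

We close this gap. The correct order is
\begin{equation}\label{Phi}
 \Phi(R,\eps):=\frac{L^{d+1}}{\ln^d(1+L/R)} .
\end{equation}
It is comparable to $R^dL$ for $R\ge L$, and is of smaller order than the bound
\eqref{old} as $L/R\to\infty$. Under the assumptions of \cite{GPS} on $a,f,h,g$,
and for every $d\ge1$, we prove the following.
\begin{itemize}
\item One always has $H\le C\Phi$, even for the uniform distance on the ball
(Theorem~\ref{upper}).
\item If \eqref{eq} has an unstable constant equilibrium, then $H\ge c\Phi$
(Theorem~\ref{lower}).
\item If, moreover, $a$ is linear, then $H/\Phi\to1/(d+1)!$ as $L/R\to\infty$
(Theorems~\ref{linear} and~\ref{lower}). For $d\ge2$ the linearity of $a$ cannot
be dropped (Theorem~\ref{counter}).
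\end{itemize}
For example, for $\partial_tu=\Delta u+u-u^3$ and any fixed $R\ge1$,
\[
 H(R,\eps)\sim\frac1{(d+1)!}\,\frac{(\ln1/\eps)^{d+1}}{(\ln\ln1/\eps)^d}
 \qquad\text{as }\eps\to0 .
\]
Such an iterated logarithm is classical for entire functions of exponential type
\cite{KT}, so it is to be expected in the lower bound. The main points here are
the constant and the validity of the same law as an upper bound, although the
elements of the attractor need not be smooth or even bounded.

As in \cite{CE,GPS,Ze01}, we refine a covering step by step along the flow. In
place of a fixed exponential weight we use a Gaussian weight that shrinks in
time, as in \cite{Ar,GK}. All spatial scales between $R$ and roughly $L$ then
contribute to the contraction, which produces the factor $\ln(1+L/R)$. A related
count over scales appears in dimension bounds for ancient caloric functions
\cite{CM}. Each step combines local averages \cite{JT}, hole filling \cite{Wi}
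and Kato's inequality. The last was used to estimate attractor dimensions in
bounded domains in \cite{EZ08,PPZ}; here it removes the restriction $d\le3$. For
the lower bound we combine the unstable manifold construction of \cite{CE,Ze01}
with invariant cones, a tool from the theory of inertial manifolds \cite{MS}.

Section~\ref{s:set} fixes the setting, and Section~\ref{s:diff} contains the
estimates for differences of solutions. The general upper bound is proved in
Section~\ref{s:up}, and its refinement for linear diffusion in
Section~\ref{s:lin}. Lower bounds are treated in Section~\ref{s:low} and the
counterexample in Section~\ref{s:ex}.

\section{Functional setting}\label{s:set}

The letters $c,C,C_1,\dots$ denote positive constants that may depend on $d$ and
on the equation, but not on $R$, $\eps$, the centre of the ball, or the integer
parameter $n$ used below. We write $A\approx B$ if $cA\le B\le CA$, and
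$B_R=B_R(0)$.

\subsection{The equation and its attractor}

Let $U_k$ be the closed unit cubes centred at the points of $(\ZZ/2)^d$. For
$\mathcal O\subset\RR^d$ put
\[
 \|u\|_{L^2_b(\mathcal O)}
 =\sup\{\|u\|_{L^2(U_k)}:U_k\cap\mathcal O\ne\emptyset\}.
\]
Our standing assumptions are those of \cite{GPS}. Namely, $a(0)=0$, the function
$a(\xi)\cdot\xi$ is convex, $f(0)=0$, and, for some $p>2$ and $\kappa>0$,
\begin{gather*}
 (a(\xi)-a(\eta))\cdot(\xi-\eta)\ge\kappa|\xi-\eta|^2,\qquad
 |a(\xi)-a(\eta)|\le\Lambda|\xi-\eta|,\\
 -c_f\le\frac{f(r)-f(s)}{r-s}\le C(1+|r|+|s|)^{p-2},\qquad
 c|r|^p-C\le f(r)r\le C(|r|^p+1),\\
 |h(x,\xi)-h(x,\eta)|\le c_h|\xi-\eta|,\qquad
 h(\cdot,\xi)\in L^\infty(\RR^d),\qquad g\in L^2_b(\RR^d).
\end{gather*}

We use the following facts from \cite[Thms.~3.2, 4.4 and Rem.~4.5]{GPS}, which
hold for all $d$. Each initial datum in $L^2_b(\RR^d)$ gives a unique weak
solution in $C([0,T];L^2)\cap L^2(0,T;W^{1,2})\cap L^p(0,T;L^p)$, where the
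spaces carry the weight $e^{-|x|}$. There is a fully invariant set $\cA$,
bounded in $L^2_b$ and compact in $L^2_{\rm loc}$, which attracts bounded subsets
of $L^2_b$ in the topology of $L^2_{\rm loc}$. Let $\cK$ be the set of solutions
defined for all $t\in\RR$ with values in $\cA$. Then $\cA=\{u(t):u\in\cK\}$ for
every $t$, and
\begin{equation}\label{diss}
 \|u(t)\|_{L^2(U_k)}^2+\int_t^{t+1}\!\!\int_{U_k}\big(|\nabla u|^2+|u|^p\big)\le C
 \qquad\text{for all }u\in\cK,\ t,\ k .
\end{equation}

We denote by $H(R,\eps)$ the natural logarithm of the least number of
$\eps$-balls covering $\cA$, in the seminorm of either $L^2_b(B_R(x_0))$ or
$L^\infty(B_R(x_0))$. \emph{All theorems hold for both choices.} The second
choice makes sense because differences of elements of $\cA$ are bounded
(Lemma~\ref{kato}). Translations preserve the constants in our assumptions, so we
take $x_0=0$ in the proofs.

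\subsection{Hermite polynomials}

Let $\nu$ be the standard Gaussian measure on $\RR^d$, and let $\|\cdot\|_\nu$ be
the norm of $L^2(\nu)$. The normalized Hermite polynomials $e_\alpha$ form an
orthonormal basis of $L^2(\nu)$. The operator $\cL=-\Delta+y\cdot\nabla$
satisfies $\cL e_\alpha=|\alpha|e_\alpha$ and
$(\cL W,W)_\nu=\|\nabla W\|_\nu^2$. We shall also use
\begin{gather}
 k_\eta(y):=e^{i\eta\cdot y+|\eta|^2/2}
 =\sum_\alpha\frac{(i\eta)^\alpha}{\sqrt{\alpha!}}\,e_\alpha(y),\label{gen}\\
 N_n:=\#\{\alpha:|\alpha|\le n\}=\binom{n+d}d,\qquad
 \sum_{|\alpha|\le n}|\alpha|=\frac{d}{d+1}\,nN_n .\label{count}
\end{gather}

\section{Differences of solutions}\label{s:diff}

For $u,v\in\cK$ put $z=e^{-\lambda t}(u-v)$, where $\lambda=c_f+3c_h^2/\kappa$.
Then
\begin{equation}\label{eqz}
 \partial_tz-\dive F+G+Vz=0,
\end{equation}
with
\begin{gather*}
 F\cdot\nabla z\ge\kappa|\nabla z|^2,\qquad |F|\le\Lambda|\nabla z|,\qquad
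 |G|\le c_h|\nabla z|,\\
 3c_h^2/\kappa\le V\le C(1+|u|+|v|)^{p-2}.
\end{gather*}
We write $z_\pm=\max\{\pm z,0\}$.

\begin{lemma}\label{kato}
For $0\le\phi\in C_c^\infty(\RR^d)$ and $s<t$,
\begin{equation}\label{kato1}
 \int z_\pm(t)\phi\le\int z_\pm(s)\phi
 +\int_s^t\!\!\int(\Lambda|\nabla\phi|+c_h\phi)|\nabla z| .
\end{equation}
For $0<\rho\le1$ and all $x$, $t$,
\begin{equation}\label{moser}
 \|z(t)\|_{L^\infty(B_{\rho/2}(x))}
 \le C\rho^{-d/2}\max_{t-\rho^2\le s\le t}\|z(s)\|_{L^2(B_\rho(x))}.
\end{equation}
Moreover, $\cA$ has finite diameter in $L^\infty(\RR^d)$, and
\begin{equation}\label{V1}
 \int_{U_k}V(x,t)\,dx\le C\qquad\text{for all }k,\ t .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eqz} with $\pm\phi\min\{z_\pm/\delta,1\}$. The term containing $V$
and the term containing $F\cdot\nabla z$ are nonnegative. Dropping them and
letting $\delta\to0$, we get
\[
 \partial_tz_\pm\le\dive F_\pm+c_h|\nabla z_\pm|,\qquad
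 F_\pm=\pm F\,1_{\{\pm z>0\}} .
\]
This gives \eqref{kato1}. We have
$F_\pm\cdot\nabla z_\pm\ge\kappa|\nabla z_\pm|^2$ and
$|F_\pm|\le\Lambda|\nabla z_\pm|$, so \eqref{moser} is the local boundedness
estimate for nonnegative subsolutions of uniformly parabolic equations
(see \cite{Mo}, \cite[Ch.~VI]{Li}). It holds for every $t$ because $z$ is
continuous in $L^2_{\rm loc}$.

With $\rho=1$ and $t=0$, \eqref{moser} bounds the $L^\infty$ diameter of $\cA$.
By \eqref{diss}, for each $k$ some element of $\cA$ has norm at most $C$ in
$L^p(U_k)$. Hence all elements of $\cA$ do, with a larger $C$, and \eqref{V1}
follows.
\end{proof}

Set $\gamma=\kappa/(4\Lambda^2)$. For $t<0$ define
\[
 \omega(x,t)=e^{-\gamma|x|^2/|t|},\qquad
 \|\zeta\|_t^2=\int\zeta(x)^2\omega(x,t)\,dx,\qquad
 \dist_t(u,v)=\|z(t)\|_t .
\]
Thus $\dist_t$ is a pseudometric on $\cK$. We denote the corresponding diameter
by $\diam_t$.

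\begin{lemma}\label{energy}
Let $\cE(t)=\|z(t)\|_t^2$ and
$\cD(t)=\int\big(|\nabla z|^2+|x|^2t^{-2}z^2+Vz^2\big)\omega\,dx$. Then
\[
 \cE(t)+c\int_s^t\cD\le\cE(s)\qquad\text{for }s<t<0 .
\]
\end{lemma}

\begin{proof}
Put $X=|\nabla z|$ and $Y=|x||z|/|t|$. Testing \eqref{eqz} with $2z\omega$ gives
\[
 \cE'\le\int\big(-2\kappa X^2+4\gamma\Lambda XY-\gamma Y^2
 +2c_hX|z|-2Vz^2\big)\omega .
\]
Now use $4\gamma\Lambda XY\le\frac{4\kappa}3X^2+\frac{3\gamma}4Y^2$ and
$2c_hX|z|\le\frac\kappa3X^2+Vz^2$.
\end{proof}

\begin{lemma}\label{ends}
Let $n\ge R\ge1$ and $t_*=-R^2/n$. Then $\diam_t\cK\le e^{Cn}$ for $-n\le t<0$,
and
\[
 \|u(t_*/2)-v(t_*/2)\|_{L^\infty(B_{R+\sqrt d})}\le e^{Cn}\dist_{t_*}(u,v).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{energy} and \eqref{diss},
$\cE(t)\le\cE(-n)\le Cn^{d/2}e^{2\lambda n}$. For the second claim, apply
\eqref{moser} at time $t_*/2$ with $\rho=(2n)^{-1/2}$. On $[t_*,t_*/2]$ the
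function $\cE$ is nonincreasing, and $\omega\ge e^{-Cn}$ in $B_{R+\sqrt d+1}$.
\end{proof}

The norm of $L^\infty(B_{R+\sqrt d})$ dominates both seminorms in the definition
of $H(R,\eps)$. Our upper bounds will be proved for this norm.

\section{Entropy estimates}\label{s:up}

\begin{theorem}\label{upper}
Let $d\ge1$. There is $C$ such that, for all $x_0\in\RR^d$, $R\ge1$ and
$0<\eps\le1/e$,
\[
 H(R,\eps)\le C\,\frac{L^{d+1}}{\ln^d(1+L/R)},\qquad L=\ln\frac1\eps .
\]
\end{theorem}

The proof rests on the next lemma. Up to $(2n)^d$ linear measurements, distances
contract by a fixed factor while $\ln|t|$ decreases by only $2/n$. We write
$|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms.

\begin{lemma}\label{squeeze}
There are $\theta\in(0,1)$ and $C$ with the following property. Let $n\ge1$ be an
integer, let $-n\le t_0<0$, and put
\[
 t_1=e^{-1/n}t_0,\quad t_2=e^{-2/n}t_0,\quad \rho=(|t_0|/n)^{1/2},\quad
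 \cQ=[-n\rho,n\rho]^d .
\]
Then there is a linear map $\Pi:L^2_{\rm loc}\to\RR^{(2n)^d}$ such that
\begin{equation}\label{Pi}
 |\Pi\zeta|\le C\|\zeta\|_{t_1},\qquad
 |\Pi\zeta|_1\le C\rho^{-d/2}\int_{\cQ}|\zeta|\,\omega(\cdot,t_1)^{1/2},
\end{equation}
and, for all $u,v\in\cK$,
\begin{equation}\label{sq}
 \dist_{t_2}(u,v)\le\theta\dist_{t_0}(u,v)+|\Pi z(t_1)| .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\rho\le1$ and $t_1-t_0\approx t_2-t_1\approx\rho^2$. Divide $\cQ$ into
$(2n)^d$ cubes $Q$ of side $\rho$. On $\cQ\times[t_0,t_2]$ we have
$|\nabla\ln\omega|\le C/\rho$ and $|\partial_t\ln\omega|\le C/\rho^2$. Hence
$\omega\approx\omega_Q$ on $Q\times[t_0,t_2]$ for some number $\omega_Q$.

By translating and rescaling one function, choose $0\le\phi_Q\in C_c^\infty(Q)$
with $\int\phi_Q=1$ and $\phi_Q+\rho|\nabla\phi_Q|\le C\rho^{-d}$. Poincar\'e's
inequality reads
\begin{equation}\label{poinc}
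 \Big\|\zeta-\int\zeta\phi_Q\Big\|_{L^2(Q)}\le C\rho\|\nabla\zeta\|_{L^2(Q)} .
\end{equation}

STEP 1. Fix $Q$ and set
\[
 m(t)=\int z(t)\phi_Q,\qquad m_\pm(t)=\int z_\pm(t)\phi_Q,\qquad
 \delta_Q^2=\rho^{-d}\int_{t_0}^{t_2}\!\!\int_Q|\nabla z|^2 .
\]
By \eqref{kato1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{mpm}
 m_\pm(t)\le m_\pm(s)+C\delta_Q\qquad\text{for }t_0\le s\le t\le t_2 .
\end{equation}
Choose $s\in(t_0,t_1)$ with
$\|\nabla z(s)\|_{L^2(Q)}^2\le C\rho^{d-2}\delta_Q^2$. We have $z_-\le|z-m|$ if
$m\ge0$, and $z_+\le|z-m|$ if $m\le0$. So \eqref{poinc} gives
\[
 \min\{m_+(s),m_-(s)\}\le\int|z(s)-m(s)|\phi_Q\le C\delta_Q .
\]
By \eqref{mpm}, the minimum is also at most $C\delta_Q$ at time $t_1$. Since
$m_++m_-=|m|+2\min\{m_+,m_-\}$, a second use of \eqref{mpm} yields
\begin{equation}\label{mean}
 |m(t)|\le C|m(t_1)|+C\delta_Q\qquad\text{for }t_1\le t\le t_2 .
\end{equation}
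Together with \eqref{poinc}, this gives
\begin{equation}\label{cell}
 \rho^{-2}\int_{t_1}^{t_2}\!\!\int_Qz^2
 \le C\rho^dm(t_1)^2+C\int_{t_0}^{t_2}\!\!\int_Q|\nabla z|^2 .
\end{equation}

STEP 2. Define $\Pi\zeta=\big((\rho^d\omega_Q)^{1/2}\int\zeta\phi_Q\big)_Q$. The
bounds \eqref{Pi} follow from $\phi_Q\le C\rho^{-d}$. Multiply \eqref{cell} by
$\omega_Q$ and sum over $Q$. Outside $\cQ$ we have $\rho^{-2}\le|x|^2t^{-2}$ for
$t\in[t_0,t_2]$. Using Lemma~\ref{energy} in the first and last inequalities, we
obtain
\begin{align*}
 \cE(t_2)\le C\rho^{-2}\int_{t_1}^{t_2}\cE
 &\le C|\Pi z(t_1)|^2+C\int_{t_0}^{t_2}\cD\\
 &\le C_0\big(|\Pi z(t_1)|^2+\cE(t_0)-\cE(t_2)\big).
\end{align*}
Moving $C_0\cE(t_2)$ to the left proves \eqref{sq} with $\theta^2=C_0/(C_0+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
In the setting of Lemma~\ref{squeeze}, let $\cB\subset\cK$ satisfy
$\diam_{t_0}\cB\le r$. The vectors $e^{-\lambda t_1}\Pi u(t_1)$, $u\in\cB$, form
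a set of diameter at most $Cr$ in $\RR^{(2n)^d}$. Split it into at most
$e^{Cn^d}$ parts of diameter at most $(1-\theta)r/2$. By \eqref{sq}, this splits
$\cB$ into sets with $\diam_{t_2}\le\theta_1r$, where $\theta_1=(1+\theta)/2$.

Let $n\ge R$ and $J\le n\ln(n/R)$ be positive integers. Start with the set $\cK$
at time $e^{2J/n}t_*\ge-n$ and apply this splitting $J$ times. We arrive at time
$t_*$. By Lemma~\ref{ends}, $\cA=\{u(t_*/2):u\in\cK\}$ is a union of at most
$e^{Cn^dJ}$ sets of diameter at most $e^{Cn}\theta_1^J$ in
$L^\infty(B_{R+\sqrt d})$. This diameter is at most $\eps$ for
$J=\lceil C_1(L+n)\rceil$, with a suitable $C_1$.

Suppose $R\le L$, and take $n=\lceil KL/\ln(1+L/R)\rceil$ with a constant $K>1$.
Since $s/\ln(1+s)\ge\sqrt{1+s}$ for $s>0$, we have $n/R\ge K\sqrt{1+L/R}$.
Therefore
\[
 n\ln(n/R)\ge n\ln K+KL/2\ge\lceil C_1(L+n)\rceil
\]
if $K$ is large, so the above choice of $J$ is allowed. As $n\le CL$, we get
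$H\le Cn^dL\le C\Phi$.

If $R>L$, cover $B_{R+\sqrt d}$ by $C(R/L)^d$ balls of radius $L$ and intersect
the corresponding partitions of $\cA$. This gives
$H\le C(R/L)^dL^{d+1}\le C\Phi$.
\end{proof}

\begin{remark}
For the $L^2_b$ seminorm the proof extends to systems in which $a$ is strongly
monotone and Lipschitz, $h$ is Lipschitz, and $f$ is Lipschitz on the set of
values taken on the attractor. An example is the complex Ginzburg--Landau
equation studied in \cite{CE}. Indeed, \eqref{moser} is not needed for this
seminorm, and the scalar structure was otherwise used only to prove \eqref{mean}.
For such systems the equation and \eqref{poinc} give
$|m'|\le C|m|+C\rho^{-1-d/2}\|\nabla z\|_{L^2(Q)}$, and \eqref{mean} follows from
Gronwall's lemma.
\end{remark}

\section{Linear diffusion}\label{s:lin}

\begin{theorem}\label{linear}
Let $d\ge1$ and let $a$ be linear. Then, uniformly in $x_0$ and $R\ge1$,
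\[
 H(R,\eps)\le\Big(\frac1{(d+1)!}+o(1)\Big)\Phi(R,\eps)
 \qquad\text{as }L/R\to\infty .
\]
\end{theorem}

Only the symmetric part $A$ of the matrix of $a$ enters the equation. Substitute
$x=\vartheta A^{1/2}x'$ and $t=\vartheta^2t'$, with $\vartheta$ so large that
each new ball centred at $0$ contains the old ball of the same radius. This
preserves the form of our assumptions and of \eqref{diss}. We may therefore
assume $a(\xi)=\xi$, so that $\gamma=1/4$.

\begin{lemma}\label{sharpstep}
There is $C_2$ such that for every $K\ge1$ one can find $\rho_K\in(0,1]$ with the
following property. Let $n\ge2$ be an integer, let $t_0<0$ satisfy
$1/n\le|t_0|\le\rho_K^2n$, and put $t_2=e^{-2(K+1)/n}t_0$. Then every
$\cB\subset\cK$ with $\diam_{t_0}\cB\le r$ splits into at most
\[
 \exp\Big(N_n\Big(\frac K{d+1}+C_2\Big)\Big)
\]
sets with $\diam_{t_2}\le e^{C_2-K}r$.
\end{lemma}

\begin{proof}
Constants that depend on $K$ carry the subscript $K$. Put $t_1=e^{-2K/n}t_0$ and
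$\rho=(|t_0|/n)^{1/2}$, so that $1/n\le\rho\le\rho_K$. Write $z=z^0+z^1$, where
$z^0(t)=e^{(t-t_0)\Delta}z(t_0)$.

STEP 1. In the variables $y=x/\sqrt{2|t|}$ and $s=-\frac12\ln(2|t|)$, the heat
equation becomes $\partial_sW+\cL W=0$, and
$\|z^0(t)\|_t^2=(4\pi|t|)^{d/2}\|W(s)\|_\nu^2$. Hence $\|z^0(t)\|_t$ is
nonincreasing. Moreover, $e^{(t_1-t_0)\Delta}$ maps the unit ball of
$\|\cdot\|_{t_0}$ into an ellipsoid with semiaxes $e^{-K|\alpha|/n}$ for the norm
$\|\cdot\|_{t_1}$.

The coordinates with $|\alpha|>n$ contribute at most $e^{-K}$ to the norm. In the
other $N_n$ coordinates the ellipsoid contains the ball of radius $e^{-K}$. By
comparison of volumes and \eqref{count}, the ellipsoid is covered by at most
\begin{equation}\label{ell}
 3^{N_n}\prod_{|\alpha|\le n}e^{K(1-|\alpha|/n)}
 =\exp\Big(N_n\Big(\frac K{d+1}+\ln3\Big)\Big)
\end{equation}
balls of radius $2e^{-K}$.

STEP 2. Choose an integer $I=I(K)$ with $\theta^I\le e^{-K}$. Apply
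Lemma~\ref{squeeze}, with $In$ in place of $n$, on $I$ consecutive intervals
leading from $t_1$ to $t_2$. We obtain maps $\Pi_j$ with values in $\RR^M$,
$M=(2In)^d$, and times $\tau_j\in(t_1,t_2)$ such that
\[
 \dist_{t_2}(u,v)\le e^{-K}\dist_{t_0}(u,v)
 +(1-\theta)^{-1}\max_{j\le I}|\Pi_jz(\tau_j)| .
\]
Put $\xi_j=\Pi_jz^1(\tau_j)$. By \eqref{Pi} and the monotonicity of $\|z(t)\|_t$
and $\|z^0(t)\|_t$,
\begin{gather}
 \dist_{t_2}(u,v)\le e^{-K}\dist_{t_0}(u,v)+C\|z^0(t_1)\|_{t_1}
 +C\max_{j\le I}|\xi_j|,\label{three}\\
 |\xi_j|\le C\dist_{t_0}(u,v).\label{l2}
\end{gather}

STEP 3. We claim that
\begin{equation}\label{l1}
 |\xi_j|_1\le C_K\rho\sqrt M\,\dist_{t_0}(u,v).
\end{equation}
Let $\beta=\frac12+\frac1n\le1$. The cube $\cQ$ associated with $\Pi_j$ lies in
$\{|x|\le C_Kn\rho\}$, where $\omega(\cdot,\tau_j)^{1/n}\ge c_K$. Thus
\eqref{Pi} gives
\[
 |\xi_j|_1\le C_K\rho^{-d/2}\int|z^1(\tau_j)|\,\omega(\cdot,\tau_j)^\beta .
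\]
Next,
\[
 (\partial_t+\Delta)\omega^\beta
 =\Big(\frac{(\beta^2-\beta)|x|^2}{4t^2}-\frac{\beta d}{2|t|}\Big)\omega^\beta
 \le0,
\]
so $e^{(t-s)\Delta}\omega(\cdot,t)^\beta\le\omega(\cdot,s)^\beta$ for $s<t$. We
have $(\partial_t-\Delta)z^1=-G-Vz$ and $z^1(t_0)=0$. Duhamel's formula therefore
yields
\begin{align*}
 \int|z^1(\tau_j)|\,\omega(\cdot,\tau_j)^\beta
 &\le\int_{t_0}^{t_2}\!\!\int\big(c_h|\nabla z|+V|z|\big)\omega^\beta\\
 &\le\Big(\int_{t_0}^{t_2}\!\!\int(c_h^2+V)\omega^{2/n}\Big)^{1/2}
 \Big(\int_{t_0}^{t_2}\cD\Big)^{1/2}.
\end{align*}
Here $\omega^{2/n}\le\exp(-|x|^2/(2n^2\rho^2))$, $n\rho\ge1$ and
$t_2-t_0\le C_K\rho^2$. By \eqref{V1}, the first factor is at most
$C_K\rho(n\rho)^{d/2}$. By Lemma~\ref{energy}, the second is at most
$C\dist_{t_0}(u,v)$. This proves \eqref{l1}.

STEP 4. Let $\xi\in\RR^M$ satisfy $|\xi|\le C$ and $|\xi|_1\le C_K\rho_K\sqrt M$.
Deleting the coordinates of modulus at most $e^{-K}/\sqrt M$ changes $\xi$ by at
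most $e^{-K}$. At most $\sigma M$ coordinates remain, where
$\sigma=C_Ke^K\rho_K$. If $\sigma\le1$, there are at most $(e/\sigma)^{\sigma M}$
possible supports. The set of all such $\xi$ is therefore covered by
\[
 \big((e/\sigma)(1+2Ce^K)\big)^{\sigma M}
\]
balls of radius $2e^{-K}$. Since $IM\le C_KN_n$, we can fix $\rho_K$ so small
that the $I$-th power of this number is at most $e^{N_n}$.

Now fix $v\in\cB$. Classify each $u\in\cB$ by the ball of Step~1 that contains
$z^0(t_1)/r$ and by the balls of this step that contain
$\xi_1/r,\dots,\xi_I/r$. By \eqref{ell}, \eqref{l2} and \eqref{l1}, the number of
classes is as claimed. The quantities $z^0(t_1)$ and $\xi_j$ depend linearly on
$u-v$. Hence \eqref{three}, applied to two members of one class, bounds their
distance by $Ce^{-K}r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Fix $K>\max\{1,C_2\}$. We apply Lemma~\ref{sharpstep} $J$ times, ending at
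$t_*=-R^2/n$. This is allowed if
\begin{equation}\label{allowed}
 (K+1)J\le n\ln(\rho_Kn/R).
\end{equation}
By Lemma~\ref{ends}, the resulting subsets of $\cA$ have diameter at most $\eps$
if $J=\lceil(L+Cn)/(K-C_2)\rceil$. Take this $J$ and
\[
 n=\Big\lceil\frac{K+2}{K-C_2}\,\frac L{\ln(L/R)}\Big\rceil .
\]
As $L/R\to\infty$ with $R\ge1$, we have $n\to\infty$, $n=o(L)$ and
$\ln(\rho_Kn/R)\sim\ln(L/R)$. So \eqref{allowed} eventually holds, and then
$H\le JN_n(K/(d+1)+C_2)$. Since $N_n\sim n^d/d!$,
\[
 \limsup_{L/R\to\infty}\frac H\Phi\le
 \frac1{d!}\Big(\frac{K+2}{K-C_2}\Big)^d\,\frac{K/(d+1)+C_2}{K-C_2}.
\]
Let $K\to\infty$.
\end{proof}

\section{Lower bounds}\label{s:low}

The attractor may be a single point, so a lower bound needs a further hypothesis.
We say that \eqref{eq} has an \emph{unstable constant equilibrium} $u_*\in\RR$ if
$h$ and $g$ do not depend on $x$, the functions $a,h$ are $C^4$ near $0$, the
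function $f$ is $C^4$ near $u_*$, and
\[
 f(u_*)+h(0)=g,\qquad \mu:=-f'(u_*)>0 .
\]

\begin{theorem}\label{lower}
Let $d\ge1$, and let \eqref{eq} have an unstable constant equilibrium. Then there
are $c,\eps_0>0$ such that $H(R,\eps)\ge c\,\Phi(R,\eps)$ for all $R\ge1$ and
$0<\eps<\eps_0$. Moreover, uniformly in $R\ge1$,
\[
 H(R,\eps)\ge\Big(\frac1{(d+1)!}-o(1)\Big)\Phi(R,\eps)
 \qquad\text{as }L/R\to\infty .
\]
In particular, if $a$ is linear, then $H/\Phi\to1/(d+1)!$ as $L/R\to\infty$.
\end{theorem}

We work with the seminorm $[w]_R=\sup_x\|w\|_{L^2(B_R\cap B_1(x))}$. It is
bounded by a constant times either seminorm in the definition of $H$. So, for a
suitable $C_*$, any subset of $\cA$ that is $C_*\eps$-separated for $[\cdot]_R$
has at most $e^{H(R,\eps)}$ elements.

\subsection{The unstable manifold}

In this subsection $u_*$ is an unstable constant equilibrium. For use in
Section~\ref{s:ex}, we also allow the case where $a,f$ are smooth, $h=0$, and
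$u_*$ is a stationary solution that is bounded with all its derivatives and
satisfies $f'(u_*)\equiv-\mu<0$. Put
\[
 \cP w=\partial_tw-\dive\big(Da(\nabla u_*)\nabla w\big)
 +Dh(\nabla u_*)\cdot\nabla w-\mu w .
\]
Let $\mathcal C^{1/2}$ and $\mathcal C^{5/2}$ be the parabolic H\"older spaces of
orders $1/2$ and $5/2$ on $\RR^d\times(-\infty,0]$. Let $\cY$ be the space with
norm $\|w\|_{\cY}=\|e^{-3\mu t/4}w\|_{\mathcal C^{5/2}}$.

\begin{lemma}\label{manifold}
There are $\delta_0>0$ and a map $\Theta$ from
$\{v\in\cY:\cP v=0,\ \|v\|_{\cY}\le\delta_0\}$ to $\cY$, with $\Theta(0)=0$, such
that $u_*+v+\Theta(v)$ solves \eqref{eq} for $t\le0$ and belongs to $\cA$ at
$t=0$. If $\|v\|_{\cY},\|\tilde v\|_{\cY}\le\delta\le\delta_0$, then
\begin{equation}\label{lip}
 \|\Theta(v)-\Theta(\tilde v)\|_{\cY}\le C\delta\|v-\tilde v\|_{\cY}.
\end{equation}
\end{lemma}

\begin{proof}
The equation for $u_*+w$ has the form $\cP w=\cN(w)$, where $\cN(0)=0$ and
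\begin{equation}\label{Ndiff}
 \cN(w)-\cN(\tilde w)=\dive\big(A_2\nabla(w-\tilde w)\big)
 +A_1\cdot\nabla(w-\tilde w)+A_0(w-\tilde w).
\end{equation}
Here
\[
 A_2=\int_0^1\big[Da(\nabla u_*+s\nabla w+(1-s)\nabla\tilde w)
 -Da(\nabla u_*)\big]\,ds,
\]
and $A_1$, $A_0$ are formed in the same way from $-Dh$ and $-f'$. Let $w$ and
$\tilde w$ have norm at most $2\delta$ in $\cY$, with $\delta$ small. Then
$A_0,A_1,A_2$ and $\nabla A_2$, multiplied by $e^{-3\mu t/4}$, have norm at most
$C\delta$ in $\mathcal C^{1/2}$. Consequently
\[
 \|e^{-3\mu t/2}(\cN(w)-\cN(\tilde w))\|_{\mathcal C^{1/2}}
 \le C\delta\|w-\tilde w\|_{\cY}.
\]

The operator $\cP+3\mu/2$ is uniformly parabolic, with smooth bounded
coefficients and zero-order coefficient $\mu/2>0$. By Schauder theory on
$\RR^{d+1}$ \cite[Chs.~8, 9]{Kr}, applied after even extension in $t$, it has a
bounded right inverse $\mathcal G:\mathcal C^{1/2}\to\mathcal C^{5/2}$. For
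$\|v\|_{\cY}\le\delta$, the map
\[
 w\mapsto v+e^{3\mu t/2}\mathcal G\big(e^{-3\mu t/2}\cN(w)\big)
\]
sends the ball of radius $2\delta$ in $\cY$ into itself, with Lipschitz constant
$C\delta$. Its fixed point $w=v+\Theta(v)$ satisfies $\cP w=\cN(w)$ and
\eqref{lip}. Finally, $u_*+w$ is a bounded solution on $(-\infty,0]$. Since $\cA$
is closed and attracts bounded sets, it contains $u_*+w(0)$.
\end{proof}

\begin{corollary}\label{subspace}
Let $X\subset\cY$ be a finite-dimensional space of solutions of $\cP v=0$.
Suppose that $\|v\|_{\cY}\le M[v(0)]_R$ on $X$, where $M\ge1$. Then
\[
 H(R,\eps)\ge(L-2\ln M-C)\dim X .
\]
\end{corollary}

\begin{proof}
On the ball $[v(0)]_R\le c/M^2$ we have $\|v\|_{\cY}\le c/M$. If $c$ is small,
\eqref{lip} shows that $v(0)\mapsto\Theta(v)(0)$ has Lipschitz constant at most
$1/2$ there, for the seminorm $[\cdot]_R$. By comparison of volumes, this ball
contains at least $(c/(2C_*M^2\eps))^{\dim X}$ points that are
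$2C_*\eps$-separated. Their images in $\cA$ are $C_*\eps$-separated.
\end{proof}

\subsection{Separated sets}

For the rest of this section $u_*$ is constant. Let $A$ be the symmetric part of
$Da(0)$. Substitute $x=\vartheta A^{1/2}x'+tDh(0)$ and $t=\vartheta^2t'$, where
$\|\vartheta A^{1/2}\|\le1$. At $t=0$ the new seminorm $[\cdot]_R$ is at most a
constant times the old one. After changing $C_*$ and $\mu$, we may thus assume
\[
 \cP=\partial_t-\Delta-\mu .
\]
We first approximate polynomials by trigonometric sums.

\begin{lemma}\label{trig}
For every integer $n\ge1$ there is a linear map $T$, defined on real polynomials
$q$ of degree at most $n$, such that $Tq=\re\sum_jb_je^{i\eta_j\cdot y}$ is a
finite sum with
\[
 |\eta_j|\le\sqrt{dn},\qquad \sum_j|b_j|\le e^{Cn}\|q\|_\nu,\qquad
 \|Tq-q\|_\nu\le\tfrac18\|q\|_\nu .
\]
\end{lemma}

\begin{proof}
Let $m=Kn$, with an integer $K=K(d)$ to be chosen. Let $\zeta_j$ run over the
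grid $\{0,1/m,\dots,1\}^d$, and let $\sum_\alpha c_{\alpha j}\zeta^\alpha$ be the
corresponding tensor product Lagrange polynomials. Interpolation reproduces
monomials, so $\sum_jc_{\alpha j}\zeta_j^\beta=\delta_{\alpha\beta}$ for
$|\alpha|,|\beta|\le m$.

In one variable, the moduli of the coefficients of
$\prod_{l\ne j}(m\zeta-l)/(j-l)$ add up to at most $(2m)^m/(j!(m-j)!)$. Summing
over $j$ and taking products, we find
$\sum_{\alpha,j}|c_{\alpha j}|\le(4e)^{dm}$.

Put $\eta_j=\sqrt n\,\zeta_j$ and, for $|\alpha|\le n$,
\[
 Te_\alpha=\re\Big(\sqrt{\alpha!}\,(i\sqrt n)^{-|\alpha|}
 \sum_jc_{\alpha j}k_{\eta_j}\Big).
\]
Since $\alpha!\le n^{|\alpha|}$, the bound on $\sum|b_j|$ holds. By \eqref{gen},
$Te_\alpha-e_\alpha$ has no Hermite component of degree at most $m$, and
\[
 \sum_{|\alpha|\le n}\|Te_\alpha-e_\alpha\|_\nu
 \le(4e)^{dm}\Big(\sum_{l>m}\frac{(dn)^l}{l!}\Big)^{1/2}
 \le(4e)^{dm}\Big(\sum_{l>m}\Big(\frac{ed}K\Big)^l\Big)^{1/2}.
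\]
This is at most $1/8$ if $K$ is large.
\end{proof}

\begin{proposition}\label{cones}
For $1\le R\le L$ and every integer $n$ with $1\le n\le L$,
\[
 H(R,\eps)\ge N_n\Big(L-\frac d{d+1}\,n\ln\frac LR-Cn-C\ln L\Big).
\]
\end{proposition}

\begin{proof}
STEP 1. With a large constant $C_3$, put
\[
 r_0=2\sqrt{dn/\mu},\quad s_1=\ln(L/R)+C_3,\quad r_1=e^{-s_1}r_0,\quad
 t_0=(r_1^2-r_0^2)/2 .
\]
In the notation of Lemma~\ref{trig}, define
\[
 v_q(x,t)=\re\sum_jb_j
 \exp\big(i\eta_j\cdot x/r_0+(\mu-|\eta_j|^2/r_0^2)(t-t_0)\big).
\]
Then $\cP v_q=0$ and $v_q(r_0y,t_0)=Tq(y)$. The growth rates lie in
$[3\mu/4,\mu]$ and $|t_0|\le Cn$, so $\|v_q\|_{\cY}\le e^{Cn}\|q\|_\nu$.

We consider only polynomials with $\|q\|_\nu\le e^{-C_4n}$, where $C_4$ is large.
Then Lemma~\ref{manifold} applies with $\delta=e^{(C-C_4)n}$. Put
$w_q=v_q+\Theta(v_q)$. For two such polynomials $q\ne\tilde q$ and
$0\le s\le s_1$, set
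\[
 W(y,s)=e^{-\mu(t-t_0)}(w_q-w_{\tilde q})(ry,t),\qquad
 r=e^{-s}r_0,\quad t=(r_1^2-r^2)/2 .
\]
By Lemma~\ref{trig} and \eqref{lip}, if $C_4$ is large, then
\begin{equation}\label{init}
 \|W(0)-(q-\tilde q)\|_\nu\le\tfrac14\|q-\tilde q\|_\nu .
\end{equation}
By \eqref{Ndiff},
\[
 \partial_sW+\cL W=\mathcal R:=\dive(A_2\nabla W)+rA_1\cdot\nabla W+r^2A_0W,
 \qquad |A_i|\le C\delta .
\]

STEP 2. Let $k\le n$ be the degree of $q-\tilde q$. Write
$W=\sum W_\alpha e_\alpha$ and put
\[
 Z=\sum_{|\alpha|\le k}W_\alpha e_\alpha-\sum_{|\alpha|>k}W_\alpha e_\alpha,
 \qquad \Gamma(s)=(W,Z)_\nu .
\]
Then
\begin{equation}\label{cone}
 \tfrac12\Gamma'+(k+\tfrac12)\Gamma
 =\sum_\alpha\big|k+\tfrac12-|\alpha|\big|\,W_\alpha^2+(\mathcal R,Z)_\nu .
\end{equation}
Integration by parts gives
$(\dive(A_2\nabla W),Z)_\nu=-(A_2\nabla W,\nabla Z-yZ)_\nu$ and
$\|\nabla Z-yZ\|_\nu^2=\|\nabla Z\|_\nu^2+d\|Z\|_\nu^2$. Since $r^2\le Cn$, it
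follows that
\[
 |(\mathcal R,Z)_\nu|\le Cn\delta\sum_\alpha(1+|\alpha|)W_\alpha^2 .
\]
On the other hand, $|k+\frac12-|\alpha||\ge(1+|\alpha|)/(2n+4)$. So the
right-hand side of \eqref{cone} is nonnegative if $C_4$ is large. By
\eqref{init}, $\Gamma(0)\ge(\frac9{16}-\frac1{16})\|q-\tilde q\|_\nu^2$. We
conclude that
\begin{equation}\label{survive}
 \|W(s_1)\|_\nu^2\ge\Gamma(s_1)\ge\tfrac12e^{-(2k+1)s_1}\|q-\tilde q\|_\nu^2 .
\end{equation}

STEP 3. The value $s=s_1$ corresponds to $t=0$, and $|W(\cdot,s_1)|\le1$. We have
$R/r_1=e^{C_3}L/r_0\ge ce^{C_3}\sqrt L$. Hence $C_3$ can be fixed so that
$\nu\{|y|>R/r_1\}\le\eps^2$. Since also $R/r_1\le CL$, the function
$w=w_q(0)-w_{\tilde q}(0)$ satisfies
\[
 \|W(s_1)\|_\nu^2\le r_1^{-d}\|w\|_{L^2(B_R)}^2+\eps^2
 \le CL^d[w]_R^2+\eps^2 .
\]
Combine this with \eqref{survive} and $e^{s_1}\le CL$. For a suitable $C_5$, we
obtain $[w]_R\ge C_*\eps$ whenever
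\[
 \|q-\tilde q\|_\nu\ge\Delta_k:=C_5L^{(d+1)/2}e^{ks_1}\eps .
\]

Now let $q=\sum_{|\alpha|\le n}q_\alpha e_\alpha$, where each $q_\alpha$ runs
over $\Delta_{|\alpha|}\ZZ\cap[0,e^{-C_4n}/N_n]$. If the difference of two such
polynomials has degree $k$, its norm is at least $\Delta_k$. So the points
$u_*+w_q(0)\in\cA$ are $C_*\eps$-separated. The logarithm of their number is at
least
\[
 \sum_{|\alpha|\le n}\ln\frac{e^{-C_4n}}{N_n\Delta_{|\alpha|}}
 \ge\sum_{|\alpha|\le n}\Big(L-|\alpha|\ln\frac LR-Cn-C\ln L\Big).
\]
It remains to use \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
As $L/R\to\infty$, take $n=\lfloor L/\ln(L/R)\rfloor$ in
Proposition~\ref{cones}. Then $N_n\sim n^d/d!$, and the expression in parentheses
is $(1/(d+1)-o(1))L$. This is the asymptotic lower bound. The last assertion of
the theorem then follows from Theorem~\ref{linear}.

For $1\le R\le L$, take $n=\lfloor cL/\ln(1+L/R)\rfloor$ with $c$ small. If
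$\eps$ is small, then $n\ge1$ and the expression in parentheses is at least
$L/2$. Hence $H\ge c\Phi$.

Finally, let $R\ge L\ge2$. Consider the real trigonometric polynomials $v_0$ that
have period $R/\sqrt d$ in each variable and frequencies $|\xi|\le\sqrt\mu/4$.
They form a space of dimension at least $cR^d$, and by periodicity
$[v_0]_R=\sup_x\|v_0\|_{L^2(B_1(x))}$. Let
$\chi\in C_c^\infty(B_{\sqrt\mu/3})$ equal $1$ for $|\xi|\le\sqrt\mu/4$. The
Fourier multiplier $\chi(\xi)e^{(\mu-|\xi|^2)t}$ extends $v_0$ to a solution $v$
of $\cP v=0$. After multiplication by $e^{-3\mu t/4}$, this multiplier and its
time derivatives are bounded in the Schwartz space for $t\le0$. Thus
$\|v\|_{\cY}\le C[v_0]_R$, and Corollary~\ref{subspace} gives
$H\ge cR^d(L-C)\ge c\Phi$ for small $\eps$.
\end{proof}

\section{Nonlinear diffusion}\label{s:ex}

The constant in Theorem~\ref{linear} does not depend on the equation. We now show
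that no such constant exists in the full class \eqref{eq} when $d\ge2$.

\begin{theorem}\label{counter}
Let $d\ge2$ and $M_0>0$. There are smooth $a$, $f$ and a smooth bounded $g$,
satisfying the standing assumptions with $h=0$, such that for $x_0=0$
\[
 \liminf_{\eps\to0}\frac{H(1,\eps)}{\Phi(1,\eps)}\ge M_0 .
\]
\end{theorem}

\begin{proof}
We construct an equilibrium at which radial diffusion is much stronger than
tangential diffusion. Fix a large integer $K$. Constants $C_K$ may depend on $K$
and on the choices in Step~1, while $c_d$ depends only on $d$.

STEP 1. Put $s_0=1+K^{-2}$. Let $\beta$ be smooth and convex, with $\beta(s)=s$
for $s\le1$ and $\beta'(s)=K^2$ for $s\ge s_0$. Set
$a(\xi)=\beta(|\xi|)\xi/|\xi|$. Then $Da$ is symmetric with eigenvalues in
$[1,K^2]$, and $a(\xi)\cdot\xi=|\xi|\beta(|\xi|)$ is convex. Let $f$ be smooth,
with $f(u)=-u$ for $|u|\le2$ and $f(u)=u^3$ for $|u|\ge3$.

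Choose a smooth $1$-periodic function $\varphi$ that vanishes on some interval
$[0,r_*]$, satisfies $|\varphi'|\le s_0$, and has $|\varphi'|=s_0$ outside a set
of measure at most $K^{-2}$ in each period. Then $|\varphi|\le1$. Put
\[
 u_*(x)=\varphi(|x|),\qquad g=-\dive a(\nabla u_*)+f(u_*).
\]
Lemma~\ref{manifold} and Corollary~\ref{subspace} apply with $\mu=1$.

The matrix $A=Da(\nabla u_*)$ is the identity in $B_{r_*}$. With $r=|x|$, denote
its radial eigenvalue by $1/\sigma_1(r)$ and its tangential eigenvalue by
$\sigma_2(r)$. Both functions are $1$-periodic, and
\[
 0<\sigma_1\le1,\qquad 1\le\sigma_2\le2,\qquad
 \bar\sigma:=\int_0^1\sigma_1\le2K^{-2}.
\]

Let $Y$ be a spherical harmonic of degree $k$ with unit $L^2$ norm; recall that
$\|Y\|_\infty\le C(1+k)^d$. The function $\psi(r)Y$ solves
$-\dive(A\nabla(\psi Y))=E\psi Y$ if
\begin{equation}\label{ode}
 \psi'=\sigma_1\chi,\qquad
 \chi'=-\frac{d-1}r\chi+\Big(\sigma_2\frac{k(k+d-2)}{r^2}-E\Big)\psi .
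\end{equation}
For $0<E\le1/4$, let $\psi=\psi_{k,E}$ be the solution given on $[0,r_*]$ by the
Bessel series
\[
 \psi_{k,E}(r)=r^k\sum_{j\ge0}\frac{(-Er^2/4)^j}{j!\,(k+d/2)_j}\ge\frac{r^k}2,
\]
where $(\cdot)_j$ denotes the rising factorial.

STEP 2. We claim that there is $E_0\in(0,1/8]$ such that, for all large $n$,
\begin{equation}\label{supbound}
 \|\psi_{k,E}\|_\infty\le e^{5n\ln n+C_Kn}
 \qquad\text{if }k\le Kn-d,\ \ E_0\le E\le2E_0 .
\end{equation}
Put $m=Kn$ and $Z=|\psi|+r|\chi|/(Km)$. Then $Z\le C$ on $[0,r_*]$. On $[r_*,m]$,
\eqref{ode} and $d\ge2$ give
\[
 Z'\le\sigma_1|\chi|+\frac{3m}{Kr}|\psi|
 \le\frac mr\Big(K\sigma_1+\frac3K\Big)Z .
\]
Since $\int_{r_*}^m\sigma_1\,dr/r\le2K^{-2}\ln m+C_K$, we get
$Z\le e^{5n\ln n+C_Kn}$ on $[0,m]$.

For $r\ge m$, let $P(\tau,E)$ be the period matrix of the system
$\psi'=\sigma_1\chi$, $\chi'=-(d-1)\tau\chi-E\psi$. Its determinant is
$e^{-(d-1)\tau}$, and Picard iteration gives
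$\operatorname{tr}P(0,E)=2-\bar\sigma E+O(E^2)$. Fix $E_0$ small. For
$E\in[E_0,2E_0]$ and all small $\tau\ge0$, the matrix $P(\tau,E)$ then has two
nonreal conjugate eigenvalues of modulus at most $1$. It is therefore
nonexpanding for a Euclidean norm that depends smoothly on $(\tau,E)$.

For an integer $j\ge m$, the transfer matrix of \eqref{ode} across $[j,j+1]$ is
$P(1/j,E)+O(m^2/j^2)$. The norms for $\tau=1/j$ and $\tau=1/(j+1)$ differ by a
factor $1+O(j^{-2})$. So on $[m,\infty)$ solutions grow at most by the factor
$C_K\exp(C_K\sum_{j\ge m}m^2/j^2)\le e^{C_Kn}$. This proves \eqref{supbound}.

STEP 3. Put $E_i=E_0(1+i/n)$ for $0\le i\le n$. Let $X$ consist of the functions
\[
 v=\sum_{Y,i}b_{Y,i}\,e^{(1-E_i)t}\psi_{k,E_i}(r)Y,
\]
where $Y$ runs over an orthonormal basis of the spherical harmonics of degrees
$k\le Kn-d$. They solve $\cP v=0$. By \eqref{supbound}, interior elliptic
estimates and $1-E_i\ge3/4$,
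\[
 \|v\|_{\cY}\le e^{5n\ln n+C_Kn}\max|b_{Y,i}| .
\]

To recover $b_{Y,i}$ from $v(0)$, use the test function
\[
 \phi=\prod_{l\ne i}(\Delta+E_l)\big[(r_*^2-r^2)_+^{2n+1}r^kY\big].
\]
The function in square brackets is of class $C^{2n}$. In $B_{r_*}$ it is a
polynomial of degree at most $C_Kn$. By Markov's inequality, each derivative
increases its supremum by a factor at most $C_Kn^2$. So
$\|\phi\|_\infty\le e^{4n\ln n+C_Kn}$. Integration by parts gives
\[
 \int v(0)\phi=b_{Y,i}\prod_{l\ne i}(E_l-E_i)
 \int_0^{r_*}\psi_{k,E_i}(r)\,(r_*^2-r^2)^{2n+1}r^{k+d-1}\,dr .
\]
The product has modulus $(E_0/n)^n\,i!\,(n-i)!\ge(E_0/(2e))^n$, and the last
integral is at least $e^{-C_Kn}$. Hence
$|b_{Y,i}|\le e^{4n\ln n+C_Kn}[v(0)]_1$. It follows that
\[
 \dim X\ge c_dK^{d-1}n^d,\qquad
 \|v\|_{\cY}\le e^{9n\ln n+C_Kn}[v(0)]_1\quad\text{for }v\in X .
\]

STEP 4. Take $n=\lfloor L/(40\ln L)\rfloor$. For small $\eps$,
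Corollary~\ref{subspace} applies with $M=e^{L/4}$ and gives
$H(1,\eps)\ge c_dK^{d-1}n^d(L/2-C_K)$. Thus the lower limit in the statement is
at least $c_dK^{d-1}$, with a smaller $c_d$. This exceeds $M_0$ if $K$ is large.
\end{proof}

\begin{remark}
For $d=1$ and nonlinear $a$, Theorems~\ref{upper} and~\ref{lower} determine the
order of the entropy in the presence of an unstable constant equilibrium. We do
not know whether the constant $1/2$ of Theorem~\ref{linear} remains valid in this
case.
\end{remark}

\end{document}
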